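# Strings of Semiclassical Resonances Generated by Crossings of Classical Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat $N\times N$ systems of one-dimensional semiclassical Schrödinger operators coupled at order $h$, whose classical trajectories meet finitely many times, with arbitrary finite contact orders. We obtain a quantization condition, with multiplicities, for all resonances of width $O(h\log(1/h))$ over an energy interval independent of $h$. Under a non-degeneracy condition, these resonances form one string for each side of a Newton polygon, and we count each string up to a bounded error. For two non-trapping potentials we prove a Weyl law governed by $\max(V_1,V_2)$. We also show that $2n+1$ transversal crossings generically produce exactly $n+1$ strings, all but the first made of close pairs.

## 1. Introduction

For a scalar Schrödinger operator, resonances near the real axis come from trapped trajectories. A non-trapping energy has a fixed resonance-free neighborhood if the potential is analytic (Helffer and Sjöstrand [HS]). If it is analytic only at infinity, there is still no resonance of width $O(h\log(1/h))$ (Martinez [Ma]).

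In a system, a particle can change Hamiltonian where two trajectories meet. When one of them is periodic, the widths of the resonances within $O(h)$ of the real axis were computed by Fujiié, Martinez and Watanabe [FMW]. This was extended to tangential crossings in [AFH] and to vanishing interactions in [Lo]; a general local connection formula is proved in [HLT]. When both are non-trapping, Higuchi [H1] found a resonance-free region for transversal crossings. In [H2], the work closest to ours, he showed that a single transversal crossing of two potentials creates resonances of width $T^{-1}h\log(1/h)$, where $T$ is the period of the closed broken trajectory. He located them up to $o(h)$, without multiplicities, in a window of size $h\log(1/h)$. An extension to the situations of [H1] is mentioned there without statement or proof.

What do the resonances look like when many closed broken trajectories compete? We answer this for any number of channels and any finite contact orders, with or without trapping. The trajectories with two changes of Hamiltonian, which govern [H1, H2], account only for the first string. Deeper strings appear, and they are needed for the Weyl law. In the setting of [H2] itself, we obtain a one-to-one correspondence with error $O(h^{2-\varepsilon})$.

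Several ideas are borrowed. The graph of trajectories comes from [H1, AFH], pseudo-resonances from [BFRZ], and the secular determinant from quantum graphs [KS]. Newton polygons were applied to resonances of delta potentials by Datchev, Marzuola and Wunsch [DMW] and by Brady [Br].

## 2. Statement of the results

On $L^2(\mathbb R;\mathbb C^N)$, let
$$P=\operatorname{diag}(P_1,\dots,P_N)+h\,(W_{jk}),\qquad P_j=h^2D_x^2+V_j(x).$$
Here $W_{jj}=0$ and, for $j<k$, $W_{jk}=r_{jk}(x)+is_{jk}(x)hD_x$ and $W_{kj}=W_{jk}^*$. We complete $r$ to a symmetric matrix and $s$ to an antisymmetric one, both with zero diagonal. The principal symbol of $W_{jk}$ is then $w_{jk}=r_{jk}+is_{jk}\xi$. We fix $E_0\in\mathbb R$ and assume the following.

**(A1)** The functions $V_j,r_{jk},s_{jk}$ are real and smooth, and have bounded holomorphic extensions to $\Sigma=\{|\operatorname{Im}x|<\tan\theta_0\,|\operatorname{Re}x|,\ |\operatorname{Re}x|>R_0\}$. Each $V_j$ has limits different from $E_0$ at both ends of $\Sigma$, and $V_j'\ne0$ at the real points where $V_j=E_0$.

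**(A2)** The set $\mathcal C$ of $c\in\mathbb R$ such that $V_j(c)=V_k(c)\le E_0$ for some $j\neq k$ is finite, and no potential equals $E_0$ on $\mathcal C$. For such $c,j,k$, no third potential takes the value $V_j(c)$ at $c$, and $V_j-V_k$ vanishes at $c$ to a finite order $m$.

**(A3)** For such $c,j,k$, we have $w_{jk}\big(c,\sqrt{E_0-V_j(c)}\big)\neq0$.

Fix $0<\theta<\theta_0$. Let $P_\theta$, with domain $H^2$, be the restriction of $P$ to a smooth curve in $\mathbb R\cup\Sigma$ which contains a large interval $[-R,R]$ and coincides with $e^{i\theta}\mathbb R$ near infinity. The resonances near $E_0$ are the eigenvalues of $P_\theta$, counted with algebraic multiplicity. They do not depend on $\theta$ or on the curve (see [DZ, §2.7], [H1]).

Throughout, $I$ is a sufficiently small compact interval centered at $E_0$, independent of $h$ and of the constant $M$ below. We put $L=\log(1/h)$ and
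$$R_h(M)=I-i[0,MhL],\qquad B_h(\lambda,M)=\{|E-\lambda|<MhL\}.$$

For $\lambda\in I$, let $\Gamma_j=\{\xi^2+V_j(x)=\lambda\}$. The union $\Gamma$ of these curves is a graph, oriented by the Hamiltonian flows. Its vertices are the turning points and the crossing points, and its structure does not depend on $\lambda$.

A *cycle* is a set $\gamma$ of bounded edges, possibly empty or disconnected, such that at each vertex as many edges of $\gamma$ enter as leave. We split $\gamma$ into closed curves by staying on the same $\Gamma_j$ at each crossing point whose four edges belong to $\gamma$. Let $n_\gamma$ be the number of these curves and $t_\gamma$ the number of turning points on them. A *switch* is a passage of one of these curves from $\Gamma_k$ to $\Gamma_j$, $j\ne k$, at a point $(c,\xi)$. Its amplitude is
$$\omega_{jk}(c,\xi)=-\frac{i\,w_{jk}(c,\xi)}{2|\xi|}\int_{\mathbb R}\exp\Big(\frac{i\,(V_j-V_k)^{(m)}(c)}{2\xi\,(m+1)!}\,t^{m+1}\Big)dt .$$
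This Fresnel-type integral is never zero. We define
$$S_\gamma=\int_\gamma\xi\,dx,\quad T_\gamma=\int_\gamma\frac{dx}{2\xi},\quad \nu_\gamma=\sum_{\rm switches}\frac1{m+1},\quad a_\gamma=(-1)^{n_\gamma}(-i)^{t_\gamma}\prod_{\rm switches}\omega_{jk}.$$
These are smooth in $\lambda$, with $S_\gamma'=T_\gamma$ and $a_\gamma\neq0$. The *pseudo-resonances* at $\lambda$ are the zeros of
$$D_0(E;\lambda)=\sum_\gamma C_\gamma(E;\lambda),\qquad C_\gamma(E;\lambda)=a_\gamma(\lambda)\,h^{\nu_\gamma}e^{i(S_\gamma(\lambda)+T_\gamma(\lambda)(E-\lambda))/h},$$
where $C_\emptyset=1$. Finally, fix $\kappa\in(0,1)$ smaller than $2/(m+1)$ for each odd contact order $m$, and than $1/(m+1)$ for each even one.

**Theorem 1.** *Assume (A1)–(A3) and let $M>0$. For small $h$ there is a holomorphic function $D$ on $\bigcup_{\lambda\in I}B_h(\lambda,M)$ whose zeros are exactly the resonances in this set, with their multiplicities. Uniformly for $\lambda\in I$ and $E\in B_h(\lambda,M)$,*
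$$D(E)=\sum_\gamma C_\gamma(E;\lambda)\big(1+O(h^\kappa)\big).\tag{1}$$

The *Newton polygon* at $\lambda$ is the lower boundary of the convex hull of the points $(T_\gamma(\lambda),\nu_\gamma)$. The next hypothesis prevents cancellation between dominant terms of (1).

**(A4)** There are cycles $\gamma_0=\emptyset,\gamma_1,\dots,\gamma_q$ which give the successive vertices of the polygon for every $\lambda\in I$, and no other cycle gives one of these vertices.

Denote the slopes of the sides by $0\le\mu_1(\lambda)<\dots<\mu_q(\lambda)$.

**Theorem 2.** *Assume (A1)–(A4), and let $M>0$ exceed all the slopes on $I$. There are $K,\delta>0$ such that, for small $h$:*

1. *Every resonance in $R_h(M)$ belongs to one of the $q$ strings $|\operatorname{Im}E+\mu_p(\operatorname{Re}E)\,hL|\le Kh$.*
2. *Uniformly for $[a,b]\subset I$, the number of resonances of the $p$-th string with real part in $[a,b]$ is*
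$$\frac1{2\pi h}\int_a^b\big(T_{\gamma_p}-T_{\gamma_{p-1}}\big)d\lambda+O(1).$$
3. *Uniformly for $\lambda\in I$, resonances and pseudo-resonances at $\lambda$, repeated according to multiplicity, can be paired at distance $O(h^{1+\delta})$ so that none in $B_h(\lambda,M)$ is left unpaired. If there is only one non-empty cycle, they are simple and one can take $\delta=\kappa$.*

Hypothesis (A4) is mild. Reflecting the upper and the lower half of a cycle by $\xi\mapsto-\xi$ gives two symmetric cycles, and the point of the cycle is the midpoint of theirs. Hence, if the symmetric cycles have distinct periods on $I$, each vertex comes from a single cycle. Vertices persist under small changes of $\lambda$, so (A4) then holds near every energy of a dense open subset of $I$.

Under the hypotheses of [H2] there is one non-empty cycle, and the pseudo-resonances solve
$$\frac{i\pi h\,w_{12}(0,\sqrt\lambda)^2}{(V_1'(0)-V_2'(0))\sqrt\lambda}\;e^{i(S(\lambda)+T(\lambda)(E-\lambda))/h}=1 .$$
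Theorem 2 then gives the theorem of [H2] with $O(h^{2-\varepsilon})$ in place of $o(h)$. It adds simplicity and uniformity on $I$, and it needs no analyticity at the turning points. The arXiv version of [H2] prints $w_{12}$ without the square. The square is necessary, since changing the sign of $W_{12}$ gives a unitarily equivalent operator.

Theorem 2 also applies when there is trapping. In the model of [AFH, §2.3], the non-empty cycles are $\Gamma_1$ and one cycle $\gamma$ with two switches. If $T_\gamma>T_{\Gamma_1}$, a second string lies below the resonances studied there, with $\mu_2=2/((m+1)(T_\gamma-T_{\Gamma_1}))$.

We now turn to the non-trapping geometry of [H2], with arbitrarily many crossings:
$$N=2,\qquad\{V_1\le E_0\}=(-\infty,x_1],\qquad\{V_2\le E_0\}=[x_2,+\infty),\qquad x_2<x_1.\tag{2}$$
Put $V_+=\max(V_1,V_2)$ and $T_+(\lambda)=\int_{V_+<\lambda}(\lambda-V_+)^{-1/2}dx$. If all crossings are transversal ($m=1$), their number is odd, say $c_1<\dots<c_{2n+1}$. In that case we set
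$$d_i(\lambda)=\int_{c_i}^{c_{i+1}}\big|(\lambda-V_1)^{-1/2}-(\lambda-V_2)^{-1/2}\big|\,dx,\qquad d(\sigma)=\sum_{i\in\sigma}d_i\quad(\sigma\subset\{1,\dots,2n\}).$$
For $0\le l\le n$, let $\Lambda_l$ be the minimum of $d(\sigma)$ over the sets of $l$ indices no two of which are consecutive. Put $T_p=T_+-\Lambda_{n+1-p}$ for $1\le p\le n+1$.

**Theorem 3.** *Assume (A1)–(A3) and (2). Let $M$ be large enough and $h$ small.*

1. *For $[a,b]\subset I$, the number of resonances in $[a,b]-i[0,MhL]$ is*
$$\frac1{2\pi h}\operatorname{Vol}\{(x,\xi):a\le\xi^2+V_+(x)\le b\}+O(\log(1/h)).$$
2. *Suppose that the crossings are transversal and that the numbers $d(\sigma)$ are pairwise distinct at $E_0$. Then (A4) holds and there are exactly $n+1$ strings, with*
$$\mu_1=\frac1{T_1},\qquad\mu_p=\frac2{T_p-T_{p-1}}\quad(p\ge2).$$
*All resonances in $R_h(M)$ are simple. Those of the first string are spaced by $2\pi\mu_1h(1+o(1))$. For $p\ge2$, the $p$-th string consists of pairs spaced by $2\pi\mu_ph(1+o(1))$, and the distance within a pair is comparable to*
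$$h^{1+\beta_p},\qquad\beta_p=\tfrac12(\mu_pT_p-2p+1)>0 .$$
*Here $\mu_p$ and $\beta_p$ are evaluated at the real part of the resonance.*

The Weyl law does not require (A4). The number $T_1$ is the longest period of a cycle with two switches, so the second assertion also shows that the constant $1/T_1$ in the resonance-free region of [H1] cannot be increased.

## 3. Proof of Theorem 1

We cut the contour into pieces, compute the scattering matrix of each piece, and glue. We always take $\lambda\in I$ and $E\in B_h(\lambda,M)$. A quantity is *tempered* if it is $O(h^{-C})$ for some $C$, and *negligible* if it is $O(h^\infty)$. We write $\tilde O(\varepsilon)$ for $O(\varepsilon L^C)$. Estimates on coefficients and on changes of unknown hold for each $x$-derivative, with constants depending on its order.

With $v=hu'$ and $V=\operatorname{diag}(V_j)$, the equation $Pu=Eu$ reads
$$hu'=v,\qquad hv'=(V-E)u+h(ru+sv)+h^2\tilde ru,\tag{3}$$
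where $\tilde r_{kj}=-s_{jk}'$ for $j<k$ and the other entries of $\tilde r$ vanish.

Channel $j$ is *open* where $V_j<E_0$ and *closed* where $V_j>E_0$. Away from its turning points, put $\xi_j=\sqrt{E-V_j}$ in the first case and $\xi_j=i\sqrt{V_j-E}$ in the second, and write
$$u_j=\xi_j^{-1/2}(a_j^++a_j^-),\qquad v_j=i\xi_j^{1/2}(a_j^+-a_j^-).$$
Then (3) becomes $ha'=(A_0+hA_1+h^2A_2)a$ with $A_0=\operatorname{diag}(\pm i\xi_j)$. The diagonal of $A_1$ vanishes, and
$$(A_1)_{(j,\pm),(k,\pm)}=\mp\frac{i\,w_{jk}(x,\pm\xi_k)}{2\,\xi_j^{1/2}\xi_k^{1/2}}.\tag{4}$$

The following reduction is classical [Wa]. We recall its proof because we shall modify it at the crossings.

**Lemma 1.** *Let $A\sim\sum h^nA_n$, where $A_0$ is block diagonal and the spectra of its blocks are uniformly separated. There is $G=1+O(h)$ such that $a=G\alpha$ turns $ha'=Aa$ into $h\alpha'=(B+O(h^\infty))\alpha$. Here $B\sim\sum h^nB_n$ is block diagonal, $B_0=A_0$, and $B_1$ is the block diagonal part of $A_1$. Holomorphy in $E$ or $x$ is preserved.*

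*If $\tilde G=1+O(h)$ also block diagonalizes the system modulo $O(h^\infty)$, the off-diagonal blocks of $G^{-1}\tilde G$ are negligible.*

*Proof.* For $G\sim1+\sum h^nG_n$, the equation $hG'=AG-GB$ amounts to
$$B_n=[A_0,G_n]+R_n,\qquad R_n=A_n-G_{n-1}'+\sum_{0<p<n}(A_pG_{n-p}-G_{n-p}B_p).\tag{5}$$
The map $[A_0,\cdot\,]$ has a bounded inverse on block off-diagonal matrices, so we can choose $G_n$ to cancel the off-diagonal blocks of $R_n$. We sum the series by Borel's method with cutoffs in $h$ only, which preserves holomorphy.

The matrix $H=G^{-1}\tilde G$ satisfies $hH'=BH-H\tilde B+O(h^\infty)$. By the spectral separation, an off-diagonal block of $H$ which is $O(h^n)$ with all its derivatives is $O(h^{n+1})$ with all its derivatives. Induction concludes. ∎

Choose *junctions* $-R=y_0<y_1<\dots<y_J=R$. We require that the points of $\mathcal C$ and the turning points lie in the interiors of the pieces $[y_{i-1},y_i]$, with at most one in each piece. The pieces containing a turning point are taken short. The two ends of the contour are two further pieces.

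Near a junction we use the following blocks: each open $a_j^\pm$ alone, all closed $a_j^+$ together, and all closed $a_j^-$ together. A *frame* is a matrix $G=1+O(h)$ which block diagonalizes the system there modulo $O(h^\infty)$. At each junction we fix a frame holomorphic in $E$, and we denote the corresponding coordinates by $\alpha_j^\pm$.

The *incoming data* of a piece are $\alpha^+$ at its left endpoint and $\alpha^-$ at its right endpoint. The other coordinates at its endpoints are the *outgoing data*. An open coordinate $\alpha_j^\pm(y)$ is attached to the *marked point* $(y,\pm\sqrt{\lambda-V_j(y)})$ of $\Gamma$.

**Lemma 2.** *On each piece, $(P_\theta-E)u=f\in L^2$ has a unique solution in $H^2$ with prescribed incoming data. For $f=0$, the matrix sending incoming data to outgoing data is holomorphic in $E$. Its entries are negligible, except those whose two marked points are joined by an oriented arc $e$ of $\Gamma$ lying over the piece. Such an entry equals*
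$$\epsilon_e\,e^{i(S_e(\lambda)+T_e(\lambda)(E-\lambda))/h}\big(1+O(h^\kappa)\big),\tag{6}$$
*where $S_e$ and $T_e$ are the action and the time of $e$. Here $\epsilon_e=-i$ if $e$ contains a turning point, $\epsilon_e=h^{1/(m+1)}\omega_{jk}$ if $e$ switches from $\Gamma_k$ to $\Gamma_j$, and $\epsilon_e=1$ otherwise.*

The leading coefficients are those of [FMW, H1, AFH, HLT]. We need them for exact solutions, at all contact orders, and with relative errors up to depth $MhL$.

*Proof.* Holomorphy follows from unique solvability, since the equation and the fixed frames are holomorphic in $E$.

On a bounded piece we shall reduce the system to a model, up to a negligible matrix, in a way which provides frames at the endpoints. The model problem with a source and prescribed incoming data will have a unique solution, with a tempered bound in the supremum norm. By a Neumann series the true problem has the same property, and the two scattering matrices differ by a negligible one. By Lemma 1, returning to the fixed frames multiplies the scattering matrix on both sides by block diagonal matrices $1+O(h)$, up to a negligible error. It is therefore enough to study the models.

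*Step 1: pieces without crossing or turning point.* Apply Lemma 1 with the blocks above. A closed block is
$$h\alpha'=\big(\mp\operatorname{diag}\sqrt{V_j-E}+O(h)\big)\alpha .$$
Differentiating $|\alpha|^2$ shows that its propagator, taken away from the incoming endpoint, is $O(e^{-c|x-x'|/h})$ for some $c>0$.

An open block is $h\alpha'=(\pm i\xi_j+O(h^2))\alpha$. Its propagator is tempered because $\operatorname{Im}\xi_j=O(hL)$. Expanding $\int\xi_j\,dx$ in $E-\lambda$ gives (6), with relative error $O(hL^2)$. In Steps 2 and 3, the blocks we do not mention are treated in the same way.

*Step 2: a crossing at $c$.* Suppose that the open channels $j,k$ cross at $c$ with order $m$. Apply Lemma 1 with $(a_j^+,a_k^+)$ and $(a_j^-,a_k^-)$ as blocks. We treat the first; the second reduces to it by $x\mapsto-x$.

For complex $E$ the oscillating factor in the coupling can be as large as a negative power of $h$, so we first localize the coupling. Let $\chi\in C_0^\infty(-1,1)$ equal $1$ near $0$, and put $\chi_L(x)=\chi(L(x-c))$. Run the recursion (5) on the $2\times2$ block, choosing $G_n$ off-diagonal with
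$$[A_0,G_n]=-(1-\chi_L)R_n^{\rm off},\qquad\text{so that}\quad B_n=R_n^{\rm diag}+\chi_LR_n^{\rm off}.$$
On the support of $1-\chi_L$ we have $|\xi_j-\xi_k|\gtrsim L^{-m}$. Hence all $G_n$ and $B_n$ are $\tilde O(1)$, and Borel summation applies. Near the endpoints $\chi_L=0$, so we obtain frames. The diagonal entries of $B$ are $i\xi_j+\tilde O(h^2)$ and $i\xi_k+\tilde O(h^2)$. Its off-diagonal part is supported in $|x-c|\le1/L$.

Factor out $\exp(h^{-1}\int_c^xB^{\rm diag})$, which is tempered and accounts for the exponential in (6). There remains a system $\alpha'=F\alpha$ with $F$ off-diagonal and
$$F_{jk}=b\,e^{i\varphi(x,\lambda)/h},\qquad\varphi(x,E)=\int_c^x(\xi_k-\xi_j)\,dt=\int_c^x\frac{V_j-V_k}{\xi_j+\xi_k}\,dt,$$
and similarly for $F_{kj}$. The amplitude $b$ contains the factor $e^{i(\varphi(x,E)-\varphi(x,\lambda))/h}$. This factor is bounded on the support of $b$, since $|E-\lambda|\,|x-c|\le Mh$ there, and its derivatives are $\tilde O(1)$. Thus $b=\tilde O(1)$ with all derivatives. By (4), with $\xi=\sqrt{\lambda-V_j(c)}$,
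$$b(c)=-\frac{i\,w_{jk}(c,\xi)}{2\xi}+\tilde O(h).$$

Put $\eta=h^{1/(m+1)}$. We use the degenerate stationary phase formula [Hö, §7.7]: for real $\beta\ne0$ and $g$ supported in a fixed compact set,
$$\int e^{i\beta t^{m+1}/h}g(t)\,dt=\eta\,g(0)\int e^{i\beta t^{m+1}}dt+O(\eta^2).$$
The error is $O(\eta^3)$ for odd $m$, and it is controlled by finitely many derivatives of $g$. A smooth change of variable tangent to $t=x-c$ brings $\varphi$ to the form $\beta t^{m+1}$, with $\beta=(V_j-V_k)^{(m)}(c)/(2\xi(m+1)!)$. Therefore
$$\int F_{jk}\,dx=\eta\,\omega_{jk}(c,\xi)\big(1+O(h^\kappa)\big).\tag{7}$$

Let $Q=\int_{-\infty}^xF$ for $x<c$ and $Q=-\int_x^{\infty}F$ for $x>c$. We have $|\varphi'|\asymp|x-c|^m$ and $\varphi''=O(|x-c|^{m-1})$. One integration by parts outside $|x-c|\le\eta$ gives
$$|Q(x)|\le\tilde O(1)\min(\eta,\,h|x-c|^{-m}),\qquad\|Q\|_{L^1}=\tilde O(\eta^2).$$
On each side of $c$, the substitution $\alpha=(1+Q)\tilde\alpha$ yields $\tilde\alpha'=(1+Q)^{-1}FQ\,\tilde\alpha$. Since $FQ$ is diagonal, the propagators of this equation have diagonal entries $1+\tilde O(\eta^2)$ and off-diagonal entries $\tilde O(\eta^3)$. Across $c$, the vector $\tilde\alpha$ is multiplied by
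$$(1+Q(c+))^{-1}(1+Q(c-))=1+\int F\,dx+\big(\text{a diagonal }\tilde O(\eta^2)\big)+\tilde O(\eta^3).$$
In particular the propagator of the model is tempered. As $Q=0$ at the endpoints, (6) follows from (7).

*Step 3: a turning point of $V_j$.* By reflection we may assume $V_j'>0$. Keep the unknowns $(u_j,v_j)$ as one block, and use $a_k^\pm$ for $k\ne j$. Lemma 1 applies because the piece is short. Since $W_{jj}=0$, the block of channel $j$ has the matrix $\left(\begin{smallmatrix}0&1\\V_j-E&0\end{smallmatrix}\right)+O(h^2)$. We reduce it to Airy's equation, following [Wa, Ol].

First let $E$ be real. Let $z(x,E)$ be Langer's variable, the smooth solution of $zz'^2=V_j-E$ with $z'>0$. Put $(u_j,v_j)=G_0Z$ with $G_0=\operatorname{diag}(z'^{-1/2},z'^{1/2})$. Then
$$h\partial_zZ=(\mathcal J+hX_1+h^2X_2+\cdots)Z,\qquad\mathcal J=\begin{pmatrix}0&1\\z&0\end{pmatrix},$$
where $X_1$ is diagonal and traceless. A smooth matrix $X$ with $\operatorname{tr}X=\operatorname{tr}\mathcal JX=0$ equals $[\mathcal J,Y]$ for $Y=\left(\begin{smallmatrix}0&0\\X_{11}&X_{12}\end{smallmatrix}\right)$. Hence a substitution $1+hY$ removes $X_1$.

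Suppose that the first remaining term is $h^nX_n$, with $n\ge2$. The substitution $1+h^{n-1}H+h^nY$, with $H=f+g\mathcal J$, replaces $X_n$ by $X_n-\partial_zH+[\mathcal J,Y]$. This vanishes for a suitable $Y$ as soon as
$$2\partial_zf=\operatorname{tr}X_n,\qquad 2z\partial_zg+g=\operatorname{tr}\mathcal JX_n .$$
The second equation has the smooth solution $g(z)=\int_0^1(\operatorname{tr}\mathcal JX_n)(zt^2)\,dt$. Thus a substitution $G_0(1+O(h))$ leads to the model $hZ'=z'\mathcal JZ$.

For complex $E$, replace $z$ and each coefficient of the substitution by an almost analytic extension, that is, by a Borel sum of its Taylor series in $i\operatorname{Im}E$. The identities above persist modulo $O(|\operatorname{Im}E|^\infty)$, which is negligible.

The solutions of the model are
$$Z[f]=h^{-1/6}\big(f(h^{-2/3}z),\,h^{1/3}f'(h^{-2/3}z)\big),$$
where $f$ solves Airy's equation. Let $f_\pm=\sqrt\pi\,e^{\mp i\pi/4}(\mathrm{Ai}\pm i\,\mathrm{Bi})$, so that
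$$2\sqrt\pi\,e^{-i\pi/4}\mathrm{Ai}=f_+-if_-.\tag{8}$$
Near the left endpoint $y$, the asymptotics of the Airy functions [Ol, Ch. 11] give
$$G_0Z[f_\pm]=e^{\mp i\psi/h}\Big(\big(\xi_j^{-1/2},\pm i\xi_j^{1/2}\big)+O(h)\Big),\qquad\psi=\tfrac23(-z)^{3/2}.$$
Near the right endpoint the same formula holds for constant multiples of $\mathrm{Ai}$ (upper sign) and $f_-$ (lower sign), with the exponentials $e^{\mp2z^{3/2}/3h}$. Removing the exponentials, we obtain frames. The solution with no incoming datum on the left is $Z[f_-]$, and the one with no incoming datum on the right is $Z[\mathrm{Ai}]$.

The determinant of these two solutions is a nonzero constant independent of $h$. Since $\operatorname{Im}z=O(hL)$, they are bounded by $h^{-C}e^{\phi/h}$ and $h^{-C}e^{-\phi/h}$ respectively, where $\phi=\frac23\max(z(x,\lambda),0)^{3/2}$ is nondecreasing. The Green kernel pairs $Z[f_-]$ at the smaller point with $Z[\mathrm{Ai}]$ at the larger one, so it is tempered.

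Both transmission coefficients are exponentially small, and the reflection coefficient on the right is zero. By (8), the reflection coefficient on the left is $-ie^{2i\psi(y,E)/h}$. This gives (6), because $2\psi(y,E)=S_e(\lambda)+T_e(\lambda)(E-\lambda)+O(h^2L^2)$.

*Step 4: the ends.* We treat the right end. Fix $\theta<\theta'<\theta_0$. At $E=E_0$ the limit of each $\xi_j$ at infinity lies in $(0,\infty)\cup i(0,\infty)$. For $R$ large and $I$ small, $\operatorname{Im}(e^{i\theta}\xi_j)$ is therefore bounded below by a positive constant on $\{\operatorname{Re}x>R-1,\ |\arg x|<\theta'\}$. Apply Lemma 1 in this sector with the two blocks $a^+$ and $a^-$.

Along a ray $x_0+e^{i\theta}\mathbb R_+$ in the sector, the propagator of the $+$ block decays exponentially forwards, and that of the $-$ block backwards. By variation of constants and a Neumann series, the full system with an $L^2$ source and prescribed $\alpha^+(x_0)$ has a unique $H^1$ solution on the ray. Without source, $\alpha^-(x_0)=O(h^\infty)|\alpha^+(x_0)|$.

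Taking $x_0$ far out on $e^{i\theta}\mathbb R_+$ and continuing the solution along the contour, we solve the inhomogeneous equation on the end. Homogeneous solutions extend holomorphically to the right component of $\Sigma$. By Gronwall's inequality on horizontal segments, at fixed $h$, such a solution is square integrable on the end if and only if it is so on $R+e^{i\theta}\mathbb R_+$. The case $x_0=R$, together with the last assertion of Lemma 1 for these two blocks, completes the proof. ∎

Each of the $d=2N(J+1)$ coordinates at the junctions is incoming for one piece and outgoing for another. The matrices of Lemma 2 therefore form a single $d\times d$ matrix $U(E)$. We set
$$D(E)=\det(1-U(E)).$$
Theorem 1 is the conjunction of the next two propositions.

**Proposition 1.** *The function $D$ satisfies (1).*

*Proof.* All entries of $U$ are tempered. Deleting the negligible ones changes $D$ by $O(h^\infty)$, which we absorb in the term $C_\emptyset=1$. The determinant is then a sum over the families of disjoint cyclic permutations of marked points. Each cyclic permutation contributes minus the product of the entries (6) along it.

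Every edge of $\Gamma$ carries a marked point. A family which uses one marked point of an edge uses all of them, and that edge must be bounded. Hence a family amounts to a cycle $\gamma$, together with a choice at each crossing point whose four edges lie in $\gamma$: either go straight twice, or switch twice.

Going straight at all such points gives $C_\gamma(1+O(h^\kappa))$. The other choices have the same exponential factor, and each double switch costs a factor $O(h^{2/(m+1)})=O(h^\kappa)$. ∎

In particular $D\not\equiv0$, since $D=1+o(1)$ when $\operatorname{Im}E=MhL/2$.

**Proposition 2.** *The zeros of $D$ are the resonances, with the same multiplicities.*

*Proof.* Let $\mathcal H$ be the direct sum of the spaces $H^2$ of the pieces. For $u\in\mathcal H$, let $u_{\rm in},u_{\rm out}\in\mathbb C^d$ be its incoming and outgoing data. With $P_\theta$ acting piece by piece, define two holomorphic families $\mathcal H\to L^2\oplus\mathbb C^d$ by
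$$\mathcal P_0u=((P_\theta-E)u,\ u_{\rm in}),\qquad\mathcal Pu=((P_\theta-E)u,\ u_{\rm in}-u_{\rm out}).$$
By Lemma 2, $\mathcal P_0$ is invertible, and $\mathcal P\mathcal P_0^{-1}$ is triangular with diagonal entries $1$ and $1-U(E)$.

On the other hand, $u_{\rm in}-u_{\rm out}$ is the image of the jumps of $(u,hu')$ under an invertible holomorphic matrix. Write $\mathcal H$ as the sum of the global space $H^2$ and a fixed complement of dimension $d$. Then $\mathcal P$ is triangular, and its diagonal entries are $P_\theta-E$ and an invertible matrix.

Thus, after adding identity blocks, $P_\theta-E$ and $1-U(E)$ differ by invertible holomorphic factors. Such factors preserve characteristic values and their multiplicities ([GS], [DZ, App. C]). This multiplicity is the algebraic multiplicity for $P_\theta-E$, and the order of vanishing of the determinant for $1-U(E)$. ∎

## 4. Proofs of Theorems 2 and 3

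We use a standard fact of function theory.

**Lemma 3.** *Let $f$ be holomorphic on $|E-E'|\le4\varrho$, with $f(E')\ne0$ and $|f|\le e^A|f(E')|$, where $A\ge1$. Then $f$ has $O(A)$ zeros $E_i$ in $|E-E'|\le2\varrho$. On $|E-E'|\le\varrho$,*
$$f(E)=f(E')\,e^{g(E)}\prod_i\frac{E-E_i}{E'-E_i}$$
*with $g$ holomorphic and $|g|\le2A$. In particular, $\arg f$ changes by $O(A)$ along any zero-free segment of this disc.*

*Proof.* Jensen's formula bounds the number of zeros. Each factor of the product has modulus at least $1$ on $|E-E'|=4\varrho$, so the maximum principle gives $\operatorname{Re}g\le A$ on $|E-E'|\le2\varrho$. Since $g(E')=0$, the Borel–Carathéodory inequality concludes. ∎

*Proof of Theorem 2.* We apply Theorem 1 with $M+2$ in place of $M$. For $\operatorname{Im}E=-\mu hL$,
$$|C_\gamma(E;\lambda)|\asymp\exp\big(L(\mu T_\gamma(\lambda)-\nu_\gamma)\big).\tag{9}$$
Put $\mu_0=-M-2$ and $\mu_{q+1}=M+2$. For $\gamma\ne\gamma_p$, the affine function $\mu(T_{\gamma_p}-T_\gamma)-(\nu_{\gamma_p}-\nu_\gamma)$ is positive on $(\mu_p,\mu_{p+1})$ by (A4). It is therefore at least a constant times the distance from $\mu$ to the endpoints, uniformly on the compact interval $I$. For $K$ large we get
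$$\Big|\frac D{C_{\gamma_p}}-1\Big|\le\frac12,\quad\Big|\frac{D_0}{C_{\gamma_p}}-1\Big|\le\frac12\qquad\text{if }\ \mu_p(\lambda)+\frac KL\le\mu\le\mu_{p+1}(\lambda)-\frac KL.\tag{10}$$
Taking $\lambda=\operatorname{Re}E$ proves the first assertion.

Let $\mathfrak m(E)=\max_\gamma|C_\gamma(E;\lambda)|$. This function changes by a bounded factor on discs of radius $O(h)$, and $D$ and $D_0$ are $O(\mathfrak m)$. By (10), each point of $B_h(\lambda,M+1)$ is within $O(h)$ of a point where $|D|$ and $|D_0|$ are comparable to $\mathfrak m$. Hence Lemma 3 applies to both functions around each point, with $\varrho\asymp h$ and $A=O(1)$.

Apply the argument principle to the region
$$a\le\operatorname{Re}E\le b,\qquad|\operatorname{Im}E+\mu_p(\operatorname{Re}E)hL|\le Kh,$$
moving a vertical side slightly outwards if it contains a zero. The vertical sides contribute $O(1)$, by Lemma 3. On the other two sides we use (10) with $\lambda=\operatorname{Re}E$, for which $\arg C_\gamma=S_\gamma(\lambda)/h+\arg a_\gamma(\lambda)$. The lower side contributes $h^{-1}[S_{\gamma_p}]_a^b+O(1)$, and the upper side contributes $-h^{-1}[S_{\gamma_{p-1}}]_a^b+O(1)$. This proves the second assertion.

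Now fix $\lambda$, and let $\mathcal Z$ be the zero set of $D_0$. By Lemma 3 there is an integer $n_0\geq1$, independent of $h$ and $\lambda$, such that in $B_h(\lambda,M+1)$ each disc of radius $h$ contains at most $n_0$ zeros, and
$$|D_0(E)|\gtrsim\mathfrak m(E)\min\big(1,\operatorname{dist}(E,\mathcal Z)/h\big)^{n_0}.$$
By (1), $|D-D_0|=O(h^\kappa\mathfrak m)$. If $\delta<\kappa/n_0$, it follows that $|D-D_0|<|D_0|$ outside the open discs of radius $h^{1+\delta}$ centered on $\mathcal Z$. Each component of their union has diameter $O(h^{1+\delta})$. Rouché's theorem on the components meeting $B_h(\lambda,M)$ gives the pairing.

If $D_0=1+C_\gamma$, its zeros are simple and spaced by $2\pi h/T_\gamma$, and the lower bound holds with exponent $1$. Discs of radius $Ch^{1+\kappa}$ then suffice. ∎

For Theorem 3 we first describe the cycles under (2). Over a given $x$, a cycle has as many edges going right as going left. This number vanishes for $x<x_2$, and it can change only at a turning point, by one. Hence a non-empty cycle is a pair $(\sigma,\sigma')$. Here $\sigma$ and $\sigma'$ are paths from the left turning point to the right one in $\{\xi\ge0\}$, and $\sigma'$ is run backwards in $\{\xi\le0\}$. The pairs of resonances come from the following factorization.

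**Proposition 3.** *Under (2), we have $D=1+\tau^2+O(h^\infty)$ on $B_h(\lambda,M)$, where $\tau$ is holomorphic and*
$$\tau=\sum_\sigma\tau_\sigma\big(1+O(h^\kappa)\big)$$
*for suitable holomorphic square roots $\tau_\sigma$ of $C_{(\sigma,\sigma)}$.*

*Proof.* Let $y<y'$ be the first and last junctions in $(x_2,x_1)$. Both channels are open on $[y,y']$, and all reflections there are negligible. So $\alpha^+(y)$ and $\alpha^-(y')$ can be prescribed, and modulo negligible terms
$$\alpha^+(y')=U^+\alpha^+(y),\qquad\alpha^-(y)=U^-\alpha^-(y'),$$
where $U^\pm$ are products of $2\times2$ blocks of $U$. Let $\rho_1,\rho_2$ be the entries of $U$ at the two turning points. Every non-empty cycle passes through both, so
$$D=1-\rho_1\rho_2\,U^+_{12}U^-_{21}+O(h^\infty).$$

For two solutions of (3), the bilinear form $\mathcal W=u\cdot\tilde v-v\cdot\tilde u-h\,u\cdot s\tilde u$ is independent of $x$. This follows by differentiation, since $\tilde r-{}^t\tilde r=s'$. In the frame at $y$ or $y'$, its matrix $\Theta$ therefore satisfies $h\Theta'=-{}^tB\Theta-\Theta B+O(h^\infty)$, with $B$ diagonal. As in Lemma 1, an entry of $\Theta$ is negligible unless the two corresponding eigenvalues of $A_0$ add up to zero. Since $\mathcal W$ is antisymmetric, we obtain
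$$\mathcal W=2i\sum_j\vartheta_j\big(\alpha_j^-\tilde\alpha_j^+-\alpha_j^+\tilde\alpha_j^-\big)+O(h^\infty)|\alpha||\tilde\alpha|,$$
where $\vartheta_j=1+O(h)$ is holomorphic in $E$.

Take $\alpha_1^-(y')=1$ and $\tilde\alpha_2^+(y)=1$, with all other incoming data zero. Comparing $\mathcal W$ at $y$ and $y'$ gives
$$\vartheta_2(y)\,U^-_{21}=\vartheta_1(y')\,U^+_{12}+O(h^\infty).$$
We put $\tau=\big(-\rho_1\rho_2\,\vartheta_1(y')/\vartheta_2(y)\big)^{1/2}U^+_{12}$. Its expansion follows from (6) and the identity $\omega_{kj}(c,-\xi)=\omega_{jk}(c,\xi)$. ∎

*Proof of Theorem 3.* *The Weyl law.* Let $\gamma_+$ be the cycle $\{\xi^2+V_+=\lambda\}$. It takes the slower channel everywhere, so its period is strictly larger than that of every other cycle. By (1) and (9), for $M$ large we have $D=C_{\gamma_+}(1+o(1))$ on $\operatorname{Im}E=-MhL$, with $\lambda=\operatorname{Re}E$. Every non-empty cycle has $\nu_\gamma>0$, so $D=1+o(1)$ for $0\le\operatorname{Im}E\le hL$.

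We apply the argument principle to $[a,b]+i[-MhL,hL]$. Since $D$ is tempered on every disc of radius $O(hL)$ centered on $I$, Lemma 3 applies to the vertical sides with $\varrho\asymp hL$ and $A=O(L)$. The number of zeros is therefore $[S_{\gamma_+}]_a^b/(2\pi h)+O(L)$. Finally, $S_{\gamma_+}(\lambda)$ is the area of $\{\xi^2+V_+\le\lambda\}$.

*The polygon.* Now let the crossings be transversal. We identify a path with the set $\sigma$ of indices $i$ such that it follows the lower potential on $(c_i,c_{i+1})$. Going straight through a crossing exchanges the upper and lower potentials. Hence, if $\sigma$ consists of $l$ maximal runs of consecutive integers, the path has $2n+1-2l$ switches, and the point of the cycle $(\sigma,\sigma)$ is
$$\big(T_+-d(\sigma),\ 2n+1-2l\big).$$
For given $l$, the minimum of $d(\sigma)$ is reached when all runs have length one, so it equals $\Lambda_l$. The minimizer is unique, and it is the same throughout $I$. For $l=n+1-p$ we call it $\sigma_p$; it gives the point $(T_p,2p-1)$.

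The sequence $\Lambda_l$ is strictly increasing. To see that it is strictly convex, take the minimizers for $l+1$ and $l-1$. Each maximal run of their symmetric difference alternates between the two sets, and some run contains one more element of the larger set. Exchanging the two sets on this run gives two distinct admissible sets of $l$ indices, with the same total weight. Hence $\Lambda_{l+1}+\Lambda_{l-1}>2\Lambda_l$, which means $\mu_2<\dots<\mu_{n+1}$.

Comparing the odd and the even indices gives $\Lambda_n\le\frac12\sum d_i<T_+/2$. For $n\ge1$ it follows that $T_2-T_1\le\Lambda_n<T_1$, so $\mu_1<\mu_2$.

Thus the broken line through $(0,0)$ and the points $(T_p,2p-1)$ has positive, strictly increasing slopes. Every other symmetric cycle lies strictly to the left of one of its vertices, hence strictly above it. The point of $(\sigma,\sigma')$ is the midpoint of those of $(\sigma,\sigma)$ and $(\sigma',\sigma')$. This proves (A4), with $q=n+1$ and $\gamma_p=(\sigma_p,\sigma_p)$.

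*The strings.* We work in a disc of radius $O(h)$ centered at $\lambda-i\mu_p(\lambda)hL$. For $p=1$, all cycles other than $\emptyset$ and $\gamma_1$ lie strictly above the line of the first side. So $D=1+C_{\gamma_1}+o(1)$, and Rouché's theorem gives simple zeros with the stated spacing.

Let $p\ge2$. By (9), $|\tau_{\sigma_{p-1}}|\asymp|\tau_{\sigma_p}|\asymp h^{-\beta_p}$, and the other $\tau_\sigma$ are smaller by a power of $h$. We have $\beta_p>0$ because the origin lies strictly above the line of the $p$-th side. The quotient $Q=\tau_{\sigma_p}/\tau_{\sigma_{p-1}}$ is a constant times $e^{iE/(\mu_ph)}$. By Proposition 3,
$$\tau/\tau_{\sigma_{p-1}}=1+Q+o(1),\qquad D/\tau_{\sigma_{p-1}}^2=(1+Q)^2+o(1).$$
The zeros of $1+Q$ are simple and spaced by $2\pi\mu_ph$. Within $o(h)$ of each, $\tau$ has exactly one zero $E_*$ and $D$ has exactly two zeros. There are no other zeros of $D$.

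By Cauchy's estimates, $|\tau'(E_*)|\asymp h^{-1-\beta_p}$ and $\tau''=O(h^{-2-\beta_p})$. In the variable $\zeta=\tau'(E_*)(E-E_*)$ we thus have $D=1+\zeta^2+o(1)$ on bounded sets. The two resonances are therefore
$$E_*\pm\frac{i+o(1)}{\tau'(E_*)}.$$
They are simple, and their distance is comparable to $h^{1+\beta_p}$. ∎
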